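# The lattice discrepancy of bodies of double rotation and of superspheres in dimension four

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification* (2020): 11P21, 11L07, 52C07.

**1. Introduction.** For a convex body $\mathcal B\subset\mathbb R^s$ with the origin in its interior and a large real number $t$, the lattice discrepancy is
$$P_{\mathcal B}(t):=\#(t\mathcal B\cap\mathbb Z^s)-\operatorname{vol}(\mathcal B)\,t^s .\tag{1.1}$$
Its theory is presented in E. Krätzel's book [13] and in the survey [10]. If $s\ge3$ and $\partial\mathcal B$ is smooth with positive Gaussian curvature everywhere, it is conjectured that
$$P_{\mathcal B}(t)\ll t^{s-2+\varepsilon}\tag{1.2}$$
for each $\varepsilon>0$. See W. Müller [15] and, for the present status, S. Schlie [19], Conjecture 2. The ball shows that the exponent cannot be lowered. F. Götze [3] proved (1.2), with $\varepsilon=0$, for all ellipsoids of dimension $s\ge5$.

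We are mainly concerned with $s=4$. Here E. Hlawka [5] obtained the exponent $12/5$, Müller [15] reduced it to $40/17+\varepsilon$, and the best general estimate is that of J. Guo [4],
$$P_{\mathcal B}(t)\ll t^{61/26+\varepsilon}\qquad(61/26=2.346\ldots).\tag{1.3}$$
For the four-dimensional ball the discrepancy is $O(t^2(\log t)^{2/3})$ and $\Omega(t^2\log\log t)$; see [10], §2. The bound (1.2) is also classical for rational and for diagonal ellipsoids; cf. V. Jarník [11]. Apart from ellipsoids, we know of no smooth convex body in $\mathbb R^4$ for which it has been proved.

**2. Earlier work on special bodies and statement of results.** Two kinds of special bodies have been studied in detail. The first are the bodies of revolution about a coordinate axis. For these F. Chamizo [1] proved $P_{\mathcal B}(t)\ll t^{s-2}$ if $s\ge6$ and $P_{\mathcal B}(t)\ll t^3\log t$ if $s=5$. For $s=3$ he reached the exponent $11/8+\varepsilon$, under a side condition which was relaxed in [2]. Dimension four, where the slices are three-dimensional balls, is absent from this list.

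The second kind are the superspheres $|x_1|^p+\dots+|x_s|^p\le1$, which have flat points if $p>2$. For even integers $p$, B. Randol [17] proved
$$P_{\mathcal B}(t)\ll t^{(s-1)(1-1/p)}+t^{s(s-1)/(s+1)}$$
and showed that this is sharp for $p>s+1$. Krätzel [12], [13], [14] treated odd exponents, extracted a second main term, and refined the remainder. For $s=4$, Randol's range begins only beyond $p=5$.

We shall prove (1.2), in every dimension $s\ge4$, for all *bodies of double rotation*. By this we mean bodies invariant under the rotations of the $(x_1,x_2)$-plane and, independently, under those of the $(x_3,x_4)$-plane. In $\mathbb R^4$ the two families of circles may even be replaced by dilates of two arbitrary ovals. We shall also determine the order of the discrepancy of the four-dimensional superspheres for all real $p>3$, and prove (1.2) for the remaining $p>1$.

*Definitions.* An *oval* is a convex body $\mathcal A\subset\mathbb R^2$ with the origin in its interior and a $C^\infty$ boundary of positive curvature. Its distance function is $F(x)=\min\{u\ge0:x\in u\mathcal A\}$. A *lower set* is a nonempty compact set $D\subset[0,\infty)^2$ which, with any point $(u,v)$, contains the rectangle $[0,u]\times[0,v]$. We write $u_0,v_0$ for the maxima of the two coordinates on $D$.

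**Theorem 1.** *Let $s\ge4$ and $T\ge2$. Let $\mathcal K\subset\mathbb R^s$ be a body of double rotation which is an intersection of closed balls of radius $T$. Then, for every $a\in\mathbb R^s$,*
$$\#\big(\mathcal K\cap(\mathbb Z^s+a)\big)=\operatorname{vol}(\mathcal K)+O\big(T^{s-2}(\log T)^3\big),$$
*with a constant depending only on $s$. In particular, every convex body of double rotation $\mathcal B$ with a $C^2$ boundary of positive Gaussian curvature satisfies*
$$P_{\mathcal B}(t)\ll t^{s-2}(\log t)^3 .$$

**Theorem 2.** *Let $\mathcal A_1,\mathcal A_2$ be ovals with distance functions $F_1,F_2$. Let $T\ge2$, and let $D\subset[0,T]^2$ be a convex lower set such that*
$$u^4\le T^3(v_0-v),\qquad v^4\le T^3(u_0-u)\qquad\text{for all }(u,v)\in D.\tag{2.1}$$
*Put $\mathcal K=\{(x,y)\in\mathbb R^2\times\mathbb R^2:(F_1(x),F_2(y))\in D\}$. Then, for every $a\in\mathbb R^4$,*
$$\#\big(\mathcal K\cap(\mathbb Z^4+a)\big)=\operatorname{vol}(\mathcal K)+O(T^{2+\varepsilon}),$$
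*with a constant depending only on $\mathcal A_1,\mathcal A_2,\varepsilon$. If both ovals are the unit disc, the remainder is $O(T^2(\log T)^3)$, with an absolute constant.*

**Theorem 3.** *For real $p>1$, the body $\mathcal B_p=\{x\in\mathbb R^4:|x_1|^p+\dots+|x_4|^p\le1\}$ satisfies*
$$P_{\mathcal B_p}(t)=t^{3-3/p}\,\mathcal F_p(t)+O(t^{\vartheta+\varepsilon}),\qquad \vartheta:=\max\Big(2,\ \frac52-\frac3{2p},\ 3-\frac4p\Big),$$
*where*
$$\mathcal F_p(t):=\frac{64}{\pi}\,\Gamma\Big(1+\frac1p\Big)^3\Big(\frac p{2\pi}\Big)^{3/p}\sum_{k=1}^\infty k^{-1-3/p}\sin\Big(2\pi kt-\frac{3\pi}{2p}\Big).$$
*Consequently $P_{\mathcal B_p}(t)\ll t^{2+\varepsilon}$ for $1<p\le3$. For $p>3$ it is both $O(t^{3-3/p})$ and $\Omega_\pm(t^{3-3/p})$.*

**Remarks.** 1. The exponent in Theorem 1 is exact whenever $\partial\mathcal B$ contains an open piece of the unit sphere. Indeed, the cone over this piece contains $\gg X^s$ lattice points with $X\le|m|\le2X$, and these lie on $O(X^2)$ spheres. Hence $P_{\mathcal B}$ has a jump $\gg X^{s-2}$ in $[X,2X]$.

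2. Condition (2.1) permits whole curves of flat points, with contact of order up to four. For instance, the bound $O(t^{2+\varepsilon})$ holds for the bodies $F_1(x)^p+F_2(y)^q\le1$ with $1\le p,q\le4$. Some such condition is needed, since the product of two unit discs has discrepancy $\Omega(t^{5/2})$.

3. For four biquadrates, Theorem 3 gives $P_{\mathcal B_4}(t)=t^{9/4}\mathcal F_4(t)+O(t^{17/8+\varepsilon})$. For general bodies in $\mathbb R^4$, including those with just an axis of revolution, (1.2) remains open.

4. Slicing $\mathcal K$ and adding up the planar discrepancies would yield only $T^{5/2+\varepsilon}$, even under Hardy's conjecture for the circle. We show instead that the squared increments of the planar discrepancy, over any partition of $[0,T]$, add up to $O(T^{2+\varepsilon})$. An inequality of L. C. Young's type then bounds the Stieltjes integral of one planar discrepancy against the other, whatever the shape of $D$.

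**3. Preliminary lemmas.** We write $e(z)=e^{2\pi iz}$, $\hat f(\xi)=\int f(x)e(-x\cdot\xi)\,dx$ and $u_+=\max(u,0)$. The number $\varepsilon>0$ is arbitrarily small and may change from line to line.

Let $\mathcal A$ be an oval with area $|\mathcal A|$, distance function $F$ and support function $H(\xi)=\max_{x\in\mathcal A}x\cdot\xi$. Then $H$ is the distance function of the polar body $\mathcal A^*$, which is again an oval, and $\mathcal A^{**}=\mathcal A$. For $a\in\mathbb R^2$ and $u\in\mathbb R$ put
$$N(u):=\#\{x\in\mathbb Z^2+a:F(x)\le u\},\qquad P(u):=N(u)-|\mathcal A|\,u_+^2 .$$
Trivially $P(u)\ll1+|u|$. The constants in this section may depend on $\mathcal A$, but not on $a$ or $T$. We begin with a smoothed form of Hardy's identity.

**Lemma 1.** *For $T\ge2$ there is a function $P^\sharp$, zero for $u\le0$ and $O(1)$ for $u\le2$, with the following properties. For $u\le4T$, both $P(u)$ and $P^\sharp(u)$ lie between*
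$$P^\sharp(u-1/T)-O(1)\quad\text{and}\quad P^\sharp(u+1/T)+O(1).\tag{3.1}$$
*For $u\ge1$,*
$$P^\sharp(u)=\sqrt u\,\operatorname{Re}Q(u)+O(1),\qquad Q(u)=\sum_{0\ne m\in\mathbb Z^2}c(m)\,e(-uH(m)),\tag{3.2}$$
*where $c(m)\ll|m|^{-3/2}(1+|m|/T)^{-1}$. Moreover, for every interval $J\subset[0,T]$,*
$$\int_JP(u)\,du\ll\sqrt{T|J|}.\tag{3.3}$$

**Proof.** Fix a smooth $\varphi\ge0$ of integral 1, supported in $\mathcal A\cap(-\mathcal A)$, and let $\varphi_T(x)=T^2\varphi(Tx)$. Define
$$N^\sharp(u)=\sum_{x\in\mathbb Z^2+a}(\mathbf 1_{u\mathcal A}*\varphi_T)(x)\quad(u>0),\qquad N^\sharp(u)=0\quad(u\le0),$$
and $P^\sharp(u)=N^\sharp(u)-|\mathcal A|u_+^2$. The function $N^\sharp$ is nondecreasing, and the subadditivity of $F$ gives $N^\sharp(u-1/T)\le N(u)\le N^\sharp(u+1/T)$. This implies (3.1).

By Poisson's formula, $P^\sharp(u)=u^2\sum_{m\ne0}\hat{\mathbf 1}_{\mathcal A}(um)\,\hat\varphi(m/T)\,e(m\cdot a)$ for $u>0$. Hlawka's expansion [5] states that, for $|\xi|\ge1$,
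$$\hat{\mathbf 1}_{\mathcal A}(\xi)=\kappa(\xi)\,e(-H(\xi))+\overline{\kappa(-\xi)}\,e(H(-\xi))+O(|\xi|^{-5/2}),$$
where $\kappa$ is continuous off the origin and homogeneous of degree $-3/2$. Hence (3.2) holds with $c(m)=2\kappa(m)\hat\varphi(m/T)e(m\cdot a)$.

Finally, (3.1), (3.2) and termwise integration bound the integral in (3.3) by
$$\ll|J|+\sqrt T\sum_{m\ne0}|m|^{-3/2}\min(|J|,|m|^{-1})\ll\sqrt{T|J|}.\qquad\square$$

For $M\ge1$, let $E_{\mathcal A}(M)$ denote the number of pairs $m,m'\in\mathbb Z^2$ with
$$F(m)\le M,\qquad F(m')\le M,\qquad|F(m)-F(m')|\le1/M .$$
The next lemma reduces a mean square to a count of close pairs for the polar body. Reductions of this kind are used by A. Iosevich, E. Sawyer and A. Seeger [8], [9] and, with the Fejér kernel as below, by W. G. Nowak [16].

**Lemma 2A.** *Let $L(M)=\log2M$, or $L(M)=M^\beta$ with fixed $0<\beta<1$. Suppose that $E_{\mathcal A^*}(M)\ll M^2L(M)$ for $M\ge1$. Then, for $T\ge2$ and $1/T\le h\le T$,*
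$$\int_{-\infty}^T\big(P(u+h)-P(u)\big)^2du\ll h\,T^2L(1+1/h).\tag{3.4}$$

**Proof.** On $[0,4T]$ the Fejér kernel $\big(\sin(\pi u/8T)/(\pi u/8T)\big)^2$ is $\gg1$. Its Fourier transform is $8T(1-8T|\xi|)_+$. Thus, for absolutely summable coefficients $b(m)$,
$$\int_0^{4T}\Big|\sum_{m\ne0}b(m)e(-uH(m))\Big|^2du\ll T\sum_{|H(m)-H(m')|\le1/T}|b(m)\,b(m')| .$$
We group the pairs according to the least $M\in\{1,2,4,\dots\}$ with $H(m)\le M$. Then $|m|\asymp|m'|\asymp M$ and $H(m')\le2M$. Divide $[0,2M]$ into intervals of length $1/(2M)$, and let $n_i$ be the number of $m$ with $H(m)$ in the $i$-th one. The number of pairs belonging to $M$ is at most
$$\sum_{|i-i'|\le2M/T+1}n_in_{i'}\ll\Big(1+\frac MT\Big)\sum_in_i^2\le\Big(1+\frac MT\Big)E_{\mathcal A^*}(2M).$$
Inserting the bound for $c(m)$, we obtain
$$\int_0^{4T}|Q(u)|^2du\ll T\sum_M\frac{L(M)}M\ll T$$
and, for $0<h\le1$,
$$\int_0^{4T}|Q(u+h)-Q(u)|^2du\ll T\sum_M\min(1,hM)^2\,\frac{L(M)}M\ll T\,h\,L(1/h).$$
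It follows that, for $1/T\le h\le T$,
$$\int_{-\infty}^{3T}\big(P^\sharp(u+h)-P^\sharp(u)\big)^2du\ll h\,T^2L(1+1/h).\tag{3.5}$$
For $h\ge1$ this is a consequence of $\int_0^{4T}P^\sharp(u)^2du\ll T^2$. For $h<1$ the range $u\le1$ contributes $O(1)$, while for $1\le u\le3T$ we have
$$P^\sharp(u+h)-P^\sharp(u)\ll\sqrt T\,|Q(u+h)-Q(u)|+h\,|Q(u)|+1.$$

By (3.1), and (3.5) with step $2/T$,
$$\int_0^{2T}\big(P(u)-P^\sharp(u)\big)^2du\ll T\,L(T).$$
This is $\ll hT^2L(1+1/h)$ for every $h\ge1/T$. Hence (3.5) implies (3.4). $\square$

**Lemma 2B.** *Every oval satisfies $E_{\mathcal A}(M)\ll M^{2+\varepsilon}$. For the unit disc, $E_{\mathcal A}(M)\ll M^2\log2M$.*

**Proof.** For the disc, the pairs in question satisfy $\big||m|^2-|m'|^2\big|\le2$. With $r(n)$ the number of representations of $n$ as a sum of two squares, there are at most $5\sum_{0\le n\le M^2}r(n)^2\ll M^2\log2M$ of them.

In general we iterate between $\mathcal A$ and $\mathcal A^*$. Such self-improvement by duality is due to O. Robert and P. Sargos [18] for monomials and to J.-J. Huang [7] for curved hypersurfaces. Call $\beta\in(0,1)$ admissible if $E_{\mathcal A}(M)\ll_{\mathcal A}M^{2+\beta}$ for all ovals. Take $a=0$. Van der Corput's estimate $P(u)\ll1+|u|^{2/3}$ (see [10], §3.1) shows that $2/3$ is admissible.

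Let $\beta$ be admissible, $M\ge2$ and $1/M\le h\le1$. For each pair counted by $E_{\mathcal A}(M)$, the set of $u\le M$ with $F(m),F(m')\in(u,u+2h]$ has measure at least $h$. By Lemma 2A,
$$h\,E_{\mathcal A}(M)\le\int_{-\infty}^M\big(N(u+2h)-N(u)\big)^2du\ll M^3h^2+M^2h^{1-\beta}.$$
The choice $h=M^{-1/(1+\beta)}$ shows that $\beta/(1+\beta)$ is admissible. Each such step increases $1/\beta$ by 1, so there are arbitrarily small admissible numbers. $\square$

For a finite signed Borel measure $\nu$ supported in $[0,T]$ and a fixed integer $n\ge0$, define
$$W(\nu,h):=\Big(\frac1h\int_{\mathbb R}\nu\big((u,u+h]\big)^2du\Big)^{1/2},\qquad
\|\nu\|:=\sum_{k=0}^nW(\nu,2^{-k}T)+W(|\nu|,2^{-n}T).$$
The following is an endpoint version of Young's inequality for Stieltjes integrals [22]. The first step of its proof is the dyadic device of Rademacher and Menshov.

**Lemma 3.** *For any two such measures and any lower set $D\subset[0,T]^2$,*
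$$|(\nu_1\times\nu_2)(D)|\le2\,\|\nu_1\|\,\|\nu_2\|.$$

**Proof.** For $\theta\in[0,T)$, let $\mathcal I_k$ be the partition of $\mathbb R$ into the intervals $(\theta+j2^{-k}T,\ \theta+(j+1)2^{-k}T]$, $j\in\mathbb Z$. Put
$$\sigma_k^2=\sum_{I\in\mathcal I_k}\nu(I)^2,\qquad\sigma_*^2=\sum_{I\in\mathcal I_n}|\nu|(I)^2 .$$
The mean values of these quantities over $\theta$ are $W(\nu,2^{-k}T)^2$ and $W(|\nu|,2^{-n}T)^2$. By Cauchy's inequality we can therefore choose $\theta$, depending on $\nu$, such that
$$\sigma_0+\dots+\sigma_n+\sigma_*\le\|\nu\|.\tag{3.6}$$

Any interval $J\subset[0,T]$, with or without its endpoints, splits into the maximal intervals of $\mathcal I_0\cup\dots\cup\mathcal I_n$ contained in it and at most two sets $J\cap I$ with $I\in\mathcal I_n$. Each $\mathcal I_k$ supplies at most two of the maximal intervals. For pairwise disjoint intervals $J_i$, Minkowski's inequality thus gives
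$$\Big(\sum_i\nu(J_i)^2\Big)^{1/2}\le\sqrt2\,(\sigma_0+\dots+\sigma_n+\sigma_*)\le\sqrt2\,\|\nu\|.\tag{3.7}$$

Let $D_u=\{v:(u_+,v)\in D\}$ and $\Psi(u)=\nu_2(D_u)$, so that $(\nu_1\times\nu_2)(D)=\int\Psi\,d\nu_1$. Each $D_u$ is empty or an interval starting at 0, and these sets decrease with $u$. For $u_1\le u_1'\le u_2\le u_2'\le\cdots$, the sets $D_{u_i}\setminus D_{u_i'}$ are therefore disjoint intervals. With $B=\sqrt2\,\|\nu_2\|$, (3.7) yields
$$|\Psi|\le B,\qquad\sum_i\big(\Psi(u_i)-\Psi(u_i')\big)^2\le B^2.\tag{3.8}$$

Now let $\mathcal I_k,\sigma_k,\sigma_*$ belong to $\nu_1$, with $\theta$ as in (3.6). On each $I\in\mathcal I_k$, let $\Psi_k$ equal the value of $\Psi$ at the right endpoint of $I$. Then $\Psi_{k+1}-\Psi_k$ vanishes on the right half of $I$. On the left half it is the difference of the values of $\Psi$ at the midpoint and at the right endpoint. Cauchy's inequality and (3.8) give
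$$\Big|\int(\Psi_{k+1}-\Psi_k)\,d\nu_1\Big|\le\sigma_{k+1}B,\qquad
\Big|\int(\Psi-\Psi_n)\,d\nu_1\Big|\le\sum_{I\in\mathcal I_n}|\nu_1|(I)\sup_I|\Psi-\Psi_n|\le\sigma_*B .$$
Only two intervals of $\mathcal I_0$ meet $[0,T]$, so $|\int\Psi_0\,d\nu_1|\le\sqrt2\,\sigma_0B$. Adding these bounds and using (3.6) proves the lemma. $\square$

**Lemma 4.** *Let $G$ be continuous, concave and nondecreasing on $[0,\Delta]$, with $G(0)=0$. For $j\ge1$ and any bounded measurable real function $\Phi$,*
$$\Big|\int_{\Delta/2}^\Delta\Phi\,d(G^j)\Big|\le\frac{2j\,G(\Delta)^j}{\Delta}\,\sup_J\Big|\int_J\Phi(\delta)\,d\delta\Big|,$$
*where $J$ runs through the subintervals of $[\Delta/2,\Delta]$.*

**Proof.** We have $d(G^j)=jG^{j-1}G'\,d\delta$. On $[\Delta/2,\Delta]$ the factors $G^{j-1}$ and $G'$ are nonnegative and monotone, and they are bounded by $G(\Delta)^{j-1}$ and $2G(\Delta)/\Delta$. Apply the second mean-value theorem twice. $\square$

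**Lemma 5.** *Let $q\ne0,1$ be a fixed real number, $M\ge\frac12$ and $\delta>0$. The number of quadruples of integers $k_i\in(M,2M]$ with $|k_1^q+k_2^q-k_3^q-k_4^q|\le\delta M^q$ is $\ll M^\varepsilon(M^2+\delta M^4)$.*

**Proof.** See Robert and Sargos [18], Theorem 2. $\square$

**4. Estimating the discrepancy: Theorems 1 and 2.** We first prove Theorem 2. Let $N_i,P_i$ be the functions of Section 3 for the oval $\mathcal A_i$ and the corresponding half of the vector $a$. On $[0,T]$ consider the measures
$$\mu_i=dN_i,\qquad\lambda_i=2|\mathcal A_i|\,u\,du,\qquad\nu_i=\mu_i-\lambda_i .$$
Thus $\nu_i([0,u])=P_i(u)$. The number of points to be counted is $(\mu_1\times\mu_2)(D)$, and $\operatorname{vol}(\mathcal K)=(\lambda_1\times\lambda_2)(D)$. The discrepancy therefore equals
$$(\nu_1\times\nu_2)(D)+(\lambda_1\times\nu_2)(D)+(\nu_1\times\lambda_2)(D).\tag{4.1}$$

Let $L(M)=\log2M$ in the case of two unit discs, and $L(M)=M^\varepsilon$ otherwise. By Lemma 2B, Lemma 2A applies to both ovals. We have
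$$\nu_i\big((u,u+h]\big)=P_i(\min(u+h,T))-P_i(\min(u,T)).$$
Using (3.4) for $u\le T-h$ and the trivial bound $O(T)$ for $T-h<u\le T$, we get
$$W(\nu_i,h)^2\ll T^2L(T)\qquad(1/T\le h\le T).$$
Choose $n$ so that $h_n:=2^{-n}T$ lies in $[1/T,2/T)$. Then $\lambda_i((u,u+h_n])\ll1$, whence $W(\lambda_i,h_n)\ll T$. Since $|\nu_i|\le\nu_i+2\lambda_i$, also $W(|\nu_i|,h_n)\ll T\,L(T)^{1/2}$. Altogether $\|\nu_i\|\ll T\,L(T)^{1/2}\log T$, and Lemma 3 gives
$$(\nu_1\times\nu_2)(D)\ll T^2L(T)(\log T)^2.\tag{4.2}$$

For the second term of (4.1), put
$$G(\delta)=\max\{u:(u,v_0-\delta)\in D\}\qquad(0\le\delta\le v_0).$$
This function is concave and nondecreasing, and $G(\delta)^2\le T^{3/2}\delta^{1/2}$ by (2.1). In particular it is continuous, with $G(0)=0$. By Fubini's theorem,
$$(\lambda_1\times\nu_2)(D)=|\mathcal A_1|\int_{[0,v_0]}G(v_0-v)^2\,d\nu_2(v)=|\mathcal A_1|\int_0^{v_0}P_2(v_0-\delta)\,d\big(G(\delta)^2\big).\tag{4.3}$$
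There are $O(\log T)$ numbers $\Delta=2^{-i}v_0$, $i\ge0$, with $\Delta\ge1/T$. By Lemma 4 and (3.3), each of the corresponding intervals $[\Delta/2,\Delta]$ contributes
$$\ll T^{3/2}\Delta^{-1/2}\sqrt{T\Delta}=T^2 .$$
The remaining range lies in $[0,1/T]$. There $G^2\le T$ and $P_2\ll T$, so it contributes $O(T^2)$ as well. Hence (4.3) is $O(T^2\log T)$. The third term of (4.1) is symmetric to the second. Together with (4.2), this proves Theorem 2.

We turn to Theorem 1. Its second assertion follows from the first, because a $C^2$ body of positive curvature is an intersection of balls of a fixed radius (Blaschke's rolling theorem; see [20], §3.2). For the first we use the following property:
$$x,x'\in\mathcal K,\quad\Big|y-\frac{x+x'}2\Big|\le\frac{|x-x'|^2}{8T}\quad\Longrightarrow\quad y\in\mathcal K.\tag{4.4}$$
It holds for a ball of radius $T$ by the parallelogram law, and it is inherited by intersections.

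For $z\in\mathbb R^{s-4}$, a nonempty section $\mathcal K_z\subset\mathbb R^4$ has the form $\{(x,y):(|x|,|y|)\in D\}$ with a convex lower set $D\subset[0,T]^2$. Applying (4.4) to the points $(\pm u,0,v,0,z)$, we find $u^2\le2T(v_0-v)$ on $D$. Likewise $v^2\le2T(u_0-u)$. So (2.1) holds with $2T$ in place of $T$, and Theorem 2 applies to every section. This settles the case $s=4$.

For $4\le j\le s$, let $\Sigma_j$ be the sum of the $j$-dimensional volumes of the sections of $\mathcal K$ obtained by fixing $x_i\in\mathbb Z+a_i$ for all $i>j$. Then $\Sigma_s=\operatorname{vol}(\mathcal K)$, and we have shown that
$$\#\big(\mathcal K\cap(\mathbb Z^s+a)\big)=\Sigma_4+O\big(T^{s-2}(\log T)^3\big).$$
It remains to prove that $\Sigma_j-\Sigma_{j+1}\ll T^{s-2}$ for $4\le j<s$.

Fix one of the $O(T^{s-j-1})$ nonempty sections occurring in $\Sigma_{j+1}$. Let $[z_1,z_2]$ be the range of $x_{j+1}$ on it, and let $V(z)$ be the volume of its slice $x_{j+1}=z$. By Brunn's theorem $V^{1/j}$ is concave on $[z_1,z_2]$. By (4.4) the slice has diameter at most $(8T\delta)^{1/2}$, where $\delta=\min(z-z_1,z_2-z)$. Hence $V(z)\le(8T\delta)^{j/2}$. With $\psi(z)=z-\lfloor z\rfloor-\frac12$, Euler's summation formula gives
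$$\sum_{z\in\mathbb Z+a_{j+1}}V(z)-\int V(z)\,dz=\int\psi(z-a_{j+1})\,dV(z).$$
Split the last integral at a maximum point of $V$, and apply Lemma 4 on dyadic intervals tending to $z_1$ and to $z_2$. Since $\psi$ has a bounded primitive, the integral is
$$\ll\sum_\Delta T^{j/2}\Delta^{j/2-1}\ll T^{j-1}.$$
Summation over the sections completes the proof of Theorem 1. $\square$

**5. Asymptotic evaluation for the superspheres.** For $p\ne2$ the Lamé discs $|x_1|^p+|x_2|^p\le1$ are not ovals. We therefore separate the contribution of the points on the axes, and let Lemma 5 take over the role of Lemma 2B. Constants may now depend on $p$. Put
$$\gamma=\frac3p,\qquad q=\frac p{p-1},\qquad V_j=\frac{(2\Gamma(1+1/p))^j}{\Gamma(1+j/p)},$$
so that $V_j$ is the volume of the $j$-dimensional supersphere.

Fix an even smooth function $w$ with $0\le w\le1$, equal to 1 on $[-2,2]$ and supported in $[-4,4]$. Multiply the counting measure on $\mathbb Z$ and Lebesgue measure by $w(x/t)$. Let $\mu$ and $\lambda$ be their respective images under $x\mapsto|x|^p$, and put $\omega=\mu-\lambda$. Then
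$$\mu^{*4}=\lambda^{*4}+4\lambda^{*3}*\omega+\rho,\qquad\rho:=6\lambda^{*2}*\omega^{*2}+4\lambda*\omega^{*3}+\omega^{*4}.$$
For $t/2\le\tau\le2t$ we evaluate these measures on $(-\infty,\tau^p]$. With $g(x)=(1-|x|^p)_+^\gamma$, Poisson's formula gives
$$\#(\tau\mathcal B_p\cap\mathbb Z^4)=Z(\tau)+\rho\big((-\infty,\tau^p]\big),\qquad Z(\tau):=V_4\tau^4+4V_3\tau^4\sum_{k\ne0}\hat g(k\tau).\tag{5.1}$$

For $\xi\ge1$ we have
$$\hat g(\xi)=2p^\gamma\,\Gamma(1+\gamma)(2\pi\xi)^{-1-\gamma}\sin(2\pi\xi-\pi\gamma/2)+O(\xi^{-2}).$$
If $\gamma\ge1$, this holds because $g'$ has bounded variation and the leading term is itself $O(\xi^{-2})$. If $\gamma<1$, the function $g(x)-p^\gamma(1-|x|)_+^\gamma$ has a derivative of bounded variation. The transform of $(1-|x|)_+^\gamma$ is then found by one integration by parts and the formula $\int_0^\infty y^{\gamma-1}e(-\xi y)\,dy=\Gamma(\gamma)(2\pi i\xi)^{-\gamma}$. Consequently
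$$Z(\tau)=V_4\tau^4+\tau^{3-\gamma}\mathcal F_p(\tau)+O(t^2).\tag{5.2}$$
For $\gamma<1$ the function $\mathcal F_p$ is Hölder continuous of order $\gamma$, since $\sum_kk^{-1-\gamma}\min(1,k\delta)\ll\delta^\gamma$. In all cases, therefore,
$$Z(\tau)-Z(t)\ll t^2+t^{3-2\gamma}\ll t^\vartheta\qquad\text{for }\tau=t+O(1/t).\tag{5.3}$$

Let $\eta=t^{p-2}$ and $y_\pm=t^p\pm\eta$. Fix a smooth $\phi\ge0$ of integral 1, supported in $[-1,1]$. We average (5.1) over $\tau^p=y_\pm+\eta z$ with weight $\phi(z)$. By monotonicity, the two averages enclose $\#(t\mathcal B_p\cap\mathbb Z^4)$. In view of (5.2) and (5.3), it suffices to show that the averages of the $\rho$-term are $O(t^{\vartheta+\varepsilon})$.

As $\rho$ is supported in $[0,\infty)$, we may replace the lower limit $-\infty$ by $-t^p+\eta z$. By Fourier inversion these averages equal
$$\int_{\mathbb R}\big(6I^2S^2+4IS^3+S^4\big)(\alpha)\ \hat\phi(\eta\alpha)\ \frac{e(\alpha t^p)-e(-\alpha y_\pm)}{2\pi i\alpha}\,d\alpha,\tag{5.4}$$
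where
$$I(\alpha)=\int w(x/t)\,e(\alpha|x|^p)\,dx,\qquad S(\alpha)=\sum_{n\in\mathbb Z}w(n/t)\,e(\alpha|n|^p)-I(\alpha).$$

Let $c_0>0$ be small. For $|\alpha|\le c_0t^{1-p}$, the derivative of $\alpha|x|^p$ is monotone and of modulus at most $\frac12$ on $[-4t,4t]$. Hence $S(\alpha)\ll1$, by [21], Lemma 4.8, and partial summation. This range contributes $O(t^2\log t)$ to (5.4). The range $|\alpha|>t^{2-p+\varepsilon}$ contributes $O(1)$, by the rapid decay of $\hat\phi$. After a dyadic subdivision, and conjugation for $\alpha<0$, it remains to prove that
$$J_j:=\int_U^{2U}I(\alpha)^{4-j}S(\alpha)^j\,\hat\phi(\eta\alpha)\,e(\alpha y)\,\frac{d\alpha}\alpha\ll t^{\vartheta+\varepsilon}\qquad(j=2,3,4),\tag{5.5}$$
where $|y|\asymp t^p$ and $X:=Ut^p$ satisfies $t\ll X\ll t^{2+\varepsilon}$.

For $U\le\alpha\le2U$, the first derivative test gives $I=I^*+O(t/X)$, where $I^*(\alpha)=\int_{\mathbb R}e(\alpha|x|^p)\,dx$ is a constant multiple of $\alpha^{-1/p}$. In particular
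$$I-I^*\ll1,\qquad|I|+|I^*|\ll Y:=tX^{-1/p}.\tag{5.6}$$

To transform $S$, let $w_1(x)=w(x)-w(2x)$, which is supported in $1\le|x|\le4$. Let $R$ run through the numbers $2^{-i}t\ge2$, $i\ge0$. A dyadic partition of $w(x/t)$ and Poisson's formula give
$$S(\alpha)=2\sum_R\sum_{k\ne0}\int_0^\infty w_1(x/R)\,e(\alpha x^p-kx)\,dx+O(1).$$
Put $K=UR^{p-1}$, and let $C$ be a large constant. For $k\notin[K/C,CK]$, two integrations by parts bound the integral by $O(R^{-1}k^{-2})$. The remaining range of $k$ is empty unless $K\gg1$. There the method of stationary phase ([6], Theorem 7.7.5) applies at $x_k=(k/(p\alpha))^{1/(p-1)}$, with an error $O(R(KR)^{-3/2})$ for each $k$. Thus $S=S^*+O(\log t)$, where
$$S^*(\alpha)=\sum_R\ \sum_{K/C\le k\le CK}b_{R,k}(\alpha)\,e(-c_1\alpha^{1-q}k^q),\qquad c_1=(p-1)p^{-q},$$
$$b_{R,k}(\alpha)=2e(1/8)\,w_1(x_k/R)\,\big(p(p-1)\alpha x_k^{p-2}\big)^{-1/2}.$$
For $\alpha\asymp U$ we have $b_{R,k}^{(r)}(\alpha)\ll_r(R/K)^{1/2}U^{-r}$.

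We split $S^*$ into $O(\log t)$ blocks $S_0$, each with $R$ fixed and $k$ in a dyadic interval. In the fourth moment of $S_0$ we insert a smooth majorant of the indicator of $[U,2U]$, expand, and integrate twice by parts in the variable $\alpha^{1-q}$. Since $U^{1-q}K^q=KR$, Lemma 5 yields
$$\frac1U\int_U^{2U}|S_0|^4d\alpha\ll\frac{R^2}{K^2}\sum_{k_1,\dots,k_4}\Big(1+KR\,\frac{|k_1^q+k_2^q-k_3^q-k_4^q|}{K^q}\Big)^{-2}\ll K^\varepsilon(R^2+KR).$$
Here $R\le t$ and $KR\le X$. By Hölder's inequality,
$$\frac1U\int_U^{2U}\big(|S|+|S^*|\big)^j\,d\alpha\ll t^{j/2+\varepsilon}\qquad(1\le j\le4).\tag{5.7}$$
It follows that
$$J_j\ll Y^{4-j}\,t^{j/2+\varepsilon},\tag{5.8}$$
which proves (5.5) for $j=4$.

For $j=2,3$ we replace $I,S$ by $I^*,S^*$ in $J_j$. By (5.6), (5.7) and $Y\ll t^{1-1/p}$, the error is
$$\ll t^\varepsilon\big(t^{3/2}+Yt+Y^2t^{1/2}\big)\ll t^{\vartheta+\varepsilon}.$$
On multiplying out $(S^*)^j$, we meet integrals with phase $\alpha y-c_1\Lambda\alpha^{1-q}$, where $\Lambda=k_1^q+\dots+k_j^q$. If $\Lambda U^{-q}$ is less than a sufficiently small multiple of $t^p$, the first derivative of this phase is monotone and $\gg t^p$ in modulus. Otherwise the second derivative is $\gg t^p/U$ in modulus. In both cases the exponential has integral $O(UX^{-1/2})$ over every subinterval of $[U,2U]$. We remove the amplitudes by partial integration and note that $\sum_RK(R/K)^{1/2}\ll X^{1/2}$. This gives
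$$J_j\ll Y^{4-j}X^{(j-1)/2}+t^{\vartheta+\varepsilon}.\tag{5.9}$$

For $j=2$, the first term here is $t^2X^{1/2-2/p}\ll t^2+t^{3-4/p+\varepsilon}$. For $j=3$, we combine (5.8) and (5.9) and use
$$tX^{-1/p}\min(X,t^{3/2})\le t^{5/2-3/(2p)}.$$
This establishes (5.5), and hence the asymptotic formula of Theorem 3.

Finally, $\vartheta=2$ for $p\le3$ and $\vartheta<3-3/p$ for $p>3$. The function $\mathcal F_p$ is continuous, periodic, not identically zero, and has mean value zero. These facts give the last assertions of the theorem. $\square$

**6. Concluding remark.** The argument of Section 4 also yields the exponent $s-2+\varepsilon$ for five-dimensional bodies composed of a planar and a spatial factor. Take $a=0$. Replace $\mathcal A_2$ by a smooth convex body in $\mathbb R^3$ of positive curvature with the origin in its interior, and replace (2.1) by
$$u^2\le T(v_0-v),\qquad v^2\le T(u_0-u).$$
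Now $\lambda_2=3|\mathcal A_2|v^2\,dv$. Iosevich, Sawyer and Seeger [8] proved that $\int_0^TP_2(v)^2dv\ll T^3(\log T)^2$. Together with the trivial bound $P_2\ll T^2$, this gives
$$W(\nu_2,h)^2\ll h^{-1}T^3(\log T)^2+T^4 .$$
As $W(\lambda_2,h_n)\ll T^2$, we get $\|\nu_2\|\ll T^2\log T$. By Lemma 3, the first term of (4.1) is $O(T^{3+\varepsilon})$.

In (4.3) we now have $(G^2)'\le2G^2/\delta\le2T$, so the second term is $O(T^3\log T)$ by Cauchy's inequality. By (3.3) and Lemma 4 with $j=3$, the third term is $\ll\sum_\Delta(T\Delta)^{3/2}\Delta^{-1}\sqrt{T\Delta}\ll T^3$. Therefore
$$\#(\mathcal K\cap\mathbb Z^5)=\operatorname{vol}(\mathcal K)+O(T^{3+\varepsilon}).$$
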